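# Coloring fixed-point free maps without local compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buzyakova and Chigogidze proved that a fixed-point free map from a closed subspace of an $n$-dimensional locally compact paracompact space into that space can be colored with $n+3$ colors. They asked whether fixed-point free self-maps of finite-dimensional $\sigma$-compact spaces are colorable. We prove their theorem for all paracompact locally Menger spaces, which answers the question. Among finite-dimensional analytic spaces, the theorem holds exactly for the $\sigma$-compact ones. For upper semicontinuous maps with at most $k$ values we obtain the bound $4k^2(n+1)^2$, answering Buzyakova's question about a polynomial bound. Finally, for every $n\ge3$ we construct a self-map of $\mathbb R^n$ that needs $n+3$ colors.

## 1. Introduction

Spaces are Hausdorff, single-valued maps are continuous, and $\dim$ is covering dimension. Let $X$ be closed in $Y$. A *coloring* of $f:X\to Y$ is a finite cover of $X$ by closed sets $A$ with $A\cap f(A)=\emptyset$. It is *bright* if $A\cap\overline{f(A)}=\emptyset$ for each member $A$.

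### Previous results

Van Douwen [vD] proved that fixed-point free homeomorphisms of finite-dimensional paracompact spaces are colorable. In dimension $n$, $n+3$ colors suffice for such homeomorphisms [AFV1, HV, vM], and this number cannot be lowered for general spaces [AFV1, AFV2].

For arbitrary fixed-point free maps, the best results I know are these.

* Buzyakova and Chigogidze [BC1, Theorem 3.6] proved that $n+3$ colors suffice when $Y$ is locally compact and paracompact with $\dim Y\le n$.
* Krawczyk and Steprāns [KS] proved colorability for self-maps of zero-dimensional $\sigma$-compact spaces. Question 4.6 of [BC1] asks whether this holds in every finite dimension.
* Mazur found a non-colorable fixed-point free self-map of the irrationals (see [KS]). Using it, [BC1, Proposition 4.5] shows that a zero-dimensional Polish space is $\sigma$-compact if and only if all its fixed-point free self-maps are colorable.
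* Buzyakova [B] colored Vietoris-continuous maps with at most $k$ values in $\mathbb R^n$, and [BC2] extended this to finite-dimensional locally compact Lindelöf spaces. At the end of [B], Buzyakova notes that her construction uses at least $n^k$ colors and asks for a bound polynomial in both $n$ and $k$.

### New results

A space is *Menger* if, for every sequence of open covers $\mathcal U_j$, there are finite $\mathcal V_j\subset\mathcal U_j$ such that $\bigcup_j\mathcal V_j$ is a cover. Compact spaces are Menger, and Menger spaces are Lindelöf. The property passes to closed subspaces and countable unions.

A space is *locally Menger* if every point has a Menger neighborhood, not necessarily open. The paracompact locally Menger spaces include all locally compact paracompact spaces and all regular $\sigma$-compact spaces.

**Theorem A.** *Let $Y$ be paracompact and locally Menger with $\dim Y\le n$, and let $X\subset Y$ be closed. Every fixed-point free map $f:X\to Y$ has a bright coloring with at most $n+3$ colors. Moreover, for every map $f:X\to Y$, the extension $\beta f:\beta X\to\beta Y$ satisfies $\operatorname{Fix}(\beta f)=\operatorname{cl}_{\beta X}\operatorname{Fix}(f)$.*

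This contains the theorems of [BC1] and [KS] and answers Question 4.6 of [BC1] affirmatively.

For a set-valued map $F$ on $Y$, with empty values allowed, write
$$F(A)=\bigcup_{y\in A}F(y),\qquad F^-(A)=\{y:F(y)\cap A\ne\emptyset\}.$$
The map $F$ is *upper semicontinuous* if $F^-(A)$ is closed whenever $A$ is closed. A Vietoris-continuous map on a closed subspace, extended by empty values, is an example.

**Theorem B.** *Let $Y$ be as in Theorem A and let $k\ge1$. Let $F$ be upper semicontinuous, with $F(y)\subset Y\setminus\{y\}$ and $|F(y)|\le k$ for all $y\in Y$. Then $Y$ is covered by at most $4k^2(n+1)^2$ closed sets $A$ with $A\cap\overline{F(A)}=\emptyset$.*

This answers the question in [B], under weaker hypotheses on both the space and the map. The next two theorems show that Theorem A is sharp in two respects.

**Theorem C.** *For a finite-dimensional analytic separable metrizable space $Y$, the following are equivalent.*

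1. *$Y$ is $\sigma$-compact.*
2. *Every fixed-point free map from a closed subspace of $Y$ into $Y$ is colorable.*
3. *Every fixed-point free self-map of a closed subspace of $Y$ is colorable.*

**Theorem D.** *For every $n\ge3$ there is a fixed-point free map $\mathbb R^n\to\mathbb R^n$ that cannot be colored with $n+2$ colors.*

I do not know whether Theorem D holds for $n=2$. Analyticity is needed in Theorem C, because there are Menger sets of reals that are not $\sigma$-compact [MF]. Finite dimension is needed for colorability, as the antipodal map of $\bigoplus_m S^m$ shows [vD].

### Method

The Menger property yields a height function along which no orbit can climb by at least $1$ at every step. We then color the ascending, descending and almost level steps separately.

This use of the Menger property is modeled on an observation of Di Prisco and Todorčević: the shift graph has finite Borel chromatic number on non-dominating sets (see [TV]). Lemma 1 adapts Linial's color reduction [L]. Lemma 2 and the passage to topological sums adapt arguments of [BC1]. The chains in Proposition 5 come from the homological proof of the Borsuk–Ulam theorem [W].

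## 2. Three coloring lemmas

Fix $n\ge0$ and $k\ge1$. By Bertrand's postulate, fix a prime $q$ with
$$k(n+1)<q\le 2k(n+1).$$

Call an upper semicontinuous $F$ with $F(y)\subset Y\setminus\{y\}$ and $|F(y)|\le k$ a *$k$-digraph* on $Y$. A set $U$ is *independent* if $U\cap F(U)=\emptyset$. Let $\chi(F)$ be the least size of a finite cover of $Y$ by **open** independent sets, or $\infty$ if there is none.

We use the following facts without further comment.

* The iterates $F^j$, with $F^0(y)=\{y\}$, are upper semicontinuous and finite-valued.
* For a subspace $Z$, the restriction $(F|Z)(y)=F(y)\cap Z$ is a $k$-digraph on $Z$.
* If $F(y)=F_1(y)\cup F_2(y)$ for all $y$, then $\chi(F)\le\chi(F_1)\chi(F_2)$. To see this, intersect the two covers.
* For closed $R\subset Y\times Y$, the map $F_R(y)=\{z\in F(y):(y,z)\in R\}$ is a $k$-digraph.

To check the last fact, suppose $F_R(y)\subset V$ with $V$ open. For each $z\in F(y)\setminus F_R(y)$, choose an open box $O_z\times V_z$ around $(y,z)$ that misses $R$. All $y'$ near $y$ lie in $\bigcap O_z$ and satisfy $F(y')\subset V\cup\bigcup V_z$. Hence they satisfy $F_R(y')\subset V$.

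We also use Dowker's theorem together with the shrinking lemma [E, 7.2.4 and 1.5.18]:

**(S)** *If $Z$ is normal, $\dim Z\le n$, and $(U_s)$ is a locally finite open cover of $Z$, then there are closed sets $A_s\subset U_s$ whose interiors cover $Z$, with no point in more than $n+1$ of the $A_s$.*

Closed subspaces inherit the hypotheses on $Z$.

**Lemma 1.** *Let $F$ be a $k$-digraph on a normal space $Y$ with $\dim Y\le n$. If $\chi(F)<\infty$, then $\chi(F)\le q^2$.*

*Proof.* Suppose $N=\chi(F)>q^2$, and put $d=k(n+1)$. Let $\Omega$ consist of the affine plane $\mathbb F_q^2$ and $N-q^2-1$ extra points, so that $|\Omega|=N-1$. Let $T_1,\dots,T_N$ consist of $q^2+1$ distinct lines and the singletons of the extra points. Each line has $q>d$ points, and two lines share at most one point. Thus no $T_i$ is covered by $d$ or fewer of the others.

By (S), there are closed independent sets $A_1,\dots,A_N$ whose interiors cover $Y$, with each point in at most $n+1$ of them. For $a\in\Omega$ put
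$$G_a=\bigcup\{A_i:a\in T_i\},\qquad W_a=\operatorname{int}G_a\setminus F^-(G_a).$$
Each $W_a$ is open and independent.

Let $y\in\operatorname{int}A_i$. The set $J=\{j:F(y)\cap A_j\ne\emptyset\}$ has at most $d$ elements and does not contain $i$. Choose $a\in T_i\setminus\bigcup_{j\in J}T_j$. Then $y\in W_a$. So the $N-1$ sets $W_a$ cover $Y$, a contradiction. ∎

**Lemma 2.** *Let $F$ be a $k$-digraph on a normal space $Y$ with $\dim Y\le n$. Suppose $Y$ has a locally finite open cover $(U_\alpha)$, indexed by an ordinal, such that $F(U_\alpha)\cap U_\beta=\emptyset$ whenever $\alpha\le\beta$. Then $\chi(F)<\infty$.*

*Proof.* Apply (S) to obtain closed sets $Z_\alpha\subset U_\alpha$. Put $M=k(n+1)^2+1$. We recursively choose closed sets $A_{\alpha,1},\dots,A_{\alpha,M}\subset Z_\alpha$, with no point in more than $n+1$ of them.

At stage $\alpha$, the sets $B_{\alpha,i}=\bigcup_{\beta<\alpha}A_{\beta,i}$ are closed by local finiteness. Every point lies in at most $(n+1)^2$ of them, so every $F(y)$ misses at least one. Hence the sets $Z_\alpha\setminus F^-(B_{\alpha,i})$, $i\le M$, form a relatively open cover of $Z_\alpha$. Apply (S) to this cover to obtain the $A_{\alpha,i}$.

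Put $A_i=\bigcup_\alpha A_{\alpha,i}$. Suppose $y\in A_{\alpha,i}$ and $F(y)$ meets $A_{\beta,i}$. The hypothesis gives $\beta<\alpha$, so $y\in F^-(B_{\alpha,i})$, contrary to the construction. Thus $A_i$ is independent.

Every point lies in some $\operatorname{int}Z_\alpha$, and in the interior of some $A_{\alpha,i}$ relative to that $Z_\alpha$. So the interiors of $A_1,\dots,A_M$ cover $Y$. ∎

**Lemma 3.** *Let $F$ be a $k$-digraph on a regular Lindelöf space $Y$ with $\dim Y\le n$. Suppose that for each $y$ there is $r$ with $F^r(y)=\emptyset$. Then $\chi(F)<\infty$.*

*Proof.* Given $y$ and such an $r$, there are closed sets $E_0=\emptyset,E_1,\dots,E_r$ with
$$F^{r-j}(y)\subset\operatorname{int}E_j,\qquad F(E_j)\subset\operatorname{int}E_{j-1}\qquad(1\le j\le r).$$
Indeed, once $E_{j-1}$ is chosen, the open set $\{x:F(x)\subset\operatorname{int}E_{j-1}\}$ contains the finite set $F^{r-j}(y)$, and regularity gives $E_j$. In particular $y\in\operatorname{int}E_r$.

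Choose countably many such sequences $(E^i_j)_{j\le r_i}$, $i\ge0$, so that the sets $\operatorname{int}E^i_{r_i}$ cover $Y$. Put
$$D_m=\bigcup\{E^i_j: j\le r_i,\ i+j\le m\}.$$
These sets are closed and increasing, and their interiors cover $Y$. Also $D_0=\emptyset$, and $F(D_m)\subset\operatorname{int}D_{m-1}$ for $m\ge1$.

For $m\ge1$ consider the open set
$$U_m=\{y:F(y)\subset\operatorname{int}D_{m-1}\}\setminus D_{m-1}.$$
It contains $D_m\setminus D_{m-1}$, so the $U_m$ cover $Y$. The cover is locally finite, since $D_m$ misses $U_l$ for $l>m$. Finally, $F(U_m)\subset D_{m-1}$ misses $U_l$ for $l\ge m$. Regular Lindelöf spaces are normal, so Lemma 2 applies. ∎

## 3. Proofs of Theorems A, B and C

**Proposition 4.** *If $F$ is a $k$-digraph on a regular Menger space $Y$ with $\dim Y\le n$, then $\chi(F)\le q^2$.*

*Proof.* Every point $y$ has an open independent neighborhood. Indeed, take disjoint open sets $V\ni y$ and $V'\supset F(y)$, and use $\{x\in V:F(x)\subset V'\}$.

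Since $Y$ is regular and Lindelöf, it has a cover by open independent sets $V_0,V_1,\dots$ and a locally finite partition of unity $(\varphi_i)$ with $\varphi_i=0$ off $V_i$. The function $c=\sum_i i\varphi_i$ is continuous and nonnegative, and for every integer $b\ge0$,
$$\{c\le b\}\subset V_0\cup\dots\cup V_b.$$

For each $j\ge1$, the sets
$$G_{j,b}=\{y:c(z)<b\text{ for all }z\in F^j(y)\},\qquad b=1,2,\dots,$$
form an increasing open cover of $Y$. The Menger property gives integers $0=b_0<b_1<b_2<\cdots$ with $Y=\bigcup_{j\ge1}G_{j,b_j}$. Let $\theta$ be an increasing homeomorphism of $[0,\infty)$ with $\theta(b_j)=j$, and put $u=\theta\circ c$. Then:

(i) each set $\{u\le t\}$ is covered by finitely many open independent sets;

(ii) for each $y$ there is $j\ge1$ such that $u<j$ on $F^j(y)$.

Write $F$ as the union of three $k$-digraphs:
$$
\begin{aligned}
F_\uparrow(y)&=\{z\in F(y):u(z)\ge u(y)+1\},\\
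F_\downarrow(y)&=\{z\in F(y):u(z)\le u(y)-1\},\\
F_\circ(y)&=\{z\in F(y):|u(z)-u(y)|\le1\}.
\end{aligned}
$$

We have $u\ge j$ on $F_\uparrow^j(y)\subset F^j(y)$. By (ii), for each $y$ some $F_\uparrow^j(y)$ is therefore empty. Also $F_\downarrow^j(y)$ is empty when $j>u(y)$. By Lemma 3, both $\chi(F_\uparrow)$ and $\chi(F_\downarrow)$ are finite.

For each integer $m\ge0$, let $Z_m=\{|u-m|\le1\}$. By (i) and Lemma 1, $\chi(F|Z_m)\le q^2$. So the open set $O_m=\{|u-m|<1\}$ is a union of open independent sets $W_{m,1},\dots,W_{m,q^2}$. If $|m-m'|\ge3$, then $F_\circ(O_m)$ misses $O_{m'}$. Hence the open sets
$$\bigcup_{m\equiv r\ (\mathrm{mod}\ 3)}W_{m,a}\qquad(r=0,1,2;\ 1\le a\le q^2)$$
are $F_\circ$-independent. They cover $Y$, so $\chi(F_\circ)$ is finite.

It follows that $\chi(F)$ is finite, and Lemma 1 gives $\chi(F)\le q^2$. ∎

**Proof of Theorem B.** Take a locally finite open cover of $Y$ whose members have Menger closures. These closures are Lindelöf, so each member meets only countably many others. Call two members equivalent if a finite chain of successively intersecting members joins them. Each class is countable. Its union is clopen, hence equals the union of the closures of its members, and is therefore Menger. Thus $Y$ is a topological sum $\bigoplus_{\alpha<\kappa}Z_\alpha$ of Menger spaces.

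The open sets $\{y:F(y)\subset\bigcup_{\beta\in I}Z_\beta\}$, with $I$ finite, cover the Lindelöf space $Z_\alpha$. So $F(Z_\alpha)$ meets only countably many summands. Iterating, we find a countable union of summands $H_\alpha\supset Z_\alpha$ with $F(H_\alpha)\subset H_\alpha$. The sets
$$Y_\alpha=H_\alpha\setminus\bigcup_{\beta<\alpha}H_\beta$$
are clopen and Menger, they partition $Y$, and $F(Y_\alpha)\subset\bigcup_{\beta\le\alpha}Y_\beta$.

For $y\in Y_\alpha$ put $F_1(y)=F(y)\cap Y_\alpha$ and $F_2(y)=F(y)\setminus Y_\alpha$. Both are $k$-digraphs. Apply Proposition 4 on each $Y_\alpha$ and unite the sets with the same index. This gives $\chi(F_1)\le q^2$. Lemma 2, applied to the cover $(Y_\alpha)$, gives $\chi(F_2)<\infty$. Hence $\chi(F)$ is finite, and by Lemma 1,
$$\chi(F)\le q^2\le4k^2(n+1)^2.$$

Finally, shrink an open independent cover $(U_i)$ of this size to a closed cover $(A_i)$. Then $\overline{F(A_i)}\subset Y\setminus U_i$ misses $A_i$. ∎

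**Proof of Theorem A.** Since $Y$ is normal, $\beta X$ is the closure of $X$ in $\beta Y$.

Suppose $f$ is fixed-point free. Put $F(y)=\{f(y)\}$ for $y\in X$ and $F(y)=\emptyset$ otherwise. This is a $1$-digraph, so Theorem B gives a bright coloring of $f$. For each color $A$, the disjoint closed sets $A$ and $\overline{f(A)}$ have disjoint closures in $\beta Y$. The closures of the finitely many colors cover $\beta X$. Hence $\beta f$ is fixed-point free.

We now use the compact case of [BC1, Proposition 3.1]: *a fixed-point free map from a closed subspace of a compact space of dimension at most $n$ into that space has a coloring with at most $n+3$ colors.* Since $\dim\beta Y=\dim Y$ [E, 7.1.17], the map $\beta f$ has such a coloring $(K_i)$. Each $\beta f(K_i)$ is compact and misses $K_i$. So $(K_i\cap X)$ is a bright coloring of $f$.

Now let $f$ be arbitrary and let $p\in\beta X\setminus\operatorname{cl}\operatorname{Fix}(f)$. Choose a closed neighborhood $N$ of $p$ that misses $\operatorname{Fix}(f)$. Then $p\in\operatorname{cl}(N\cap X)$, and $f|(N\cap X)$ is fixed-point free. By the above, $\beta f(p)\ne p$. Thus $\operatorname{Fix}(\beta f)\subset\operatorname{cl}\operatorname{Fix}(f)$, and the reverse inclusion is clear. ∎

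**Proof of Theorem C.** Theorem A gives (1)⇒(2), and (2)⇒(3) is trivial.

Suppose $Y$ is not $\sigma$-compact. By Hurewicz's theorem [K, 21.18], an analytic space that is not $\sigma$-compact contains a closed copy of the irrationals. Identify this copy with the space of strictly increasing sequences of natural numbers. The shift $s(x_0,x_1,\dots)=(x_1,x_2,\dots)$ is a fixed-point free self-map of it.

By the Galvin–Prikry theorem [K, 19.11], every finite Borel cover of this space has a member that contains all infinite subsequences of some $x$. That member contains both $x$ and $s(x)$. So $s$ is not colorable, and (3) fails. ∎

## 4. Self-maps of $\mathbb R^n$ that need $n+3$ colors

Homology is singular, with integer coefficients unless stated otherwise. Let $n\ge3$. An *obstruction triple* $(P,C,\tau)$ in $\mathbb R^n$ consists of compact sets $C\subset P\subset\mathbb R^n$ and a map $\tau:P\to P$ such that:

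* $\tau^4=\mathrm{id}_P$, $\tau(C)=C$, and $\tau^2|C=\mathrm{id}_C$;
* $C$ is homeomorphic to $S^{n-2}$, and the map $H_{n-2}(C)\to H_{n-2}(P)$ is zero.

We show that no extension of such a $\tau$ can be colored with $n+2$ colors. We then construct a triple that has a fixed-point free extension.

**Proposition 5.** *If $(P,C,\tau)$ is an obstruction triple and $f:\mathbb R^n\to\mathbb R^n$ extends $\tau$, then $f$ has no coloring with $n+2$ colors.*

*Proof.* Suppose $A_1,\dots,A_{n+2}$ is a coloring. Choose disjoint open sets $V_i\supset A_i$ and $V_i'\supset f^{-1}(A_i)$. The open sets $U_i=V_i'\cap f^{-1}(V_i)$ contain $f^{-1}(A_i)$, so they cover $\mathbb R^n$. They satisfy $U_i\cap f(U_i)=\emptyset$. Let $\lambda=(\lambda_1,\dots,\lambda_{n+2})$ be a partition of unity subordinate to them. Then the probability vectors $\lambda(y)$ and $\lambda(fy)$ always have disjoint supports.

*Step 1. There is a map $g:\mathbb R^n\to S^n$ such that $g\circ f$ and $-g$ agree on $P$ and are homotopic relative to $P$.*

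Let $W\cong\mathbb R^{n+1}$ be the hyperplane in $\mathbb R^{n+2}$ of vectors with coordinate sum zero. Put
$$h_j(y)=(-1)^j\bigl(\lambda(f^jy)-\lambda(f^{j+1}y)\bigr)\in W\setminus\{0\},$$
so that $h_{j+1}=-h_j\circ f$. The segment $[h_0(y),h_1(y)]$ misses $0$, because its points are negative on the support of $\lambda(fy)$.

Let $K(y)$ be the convex hull of $h_0(y),\dots,h_4(y)$. For $y\in P$ we have $f^4y=y$, so each point of $K(y)$ has the form $\mu-\nu$ with
$$\mu\in[\lambda(y),\lambda(f^2y)],\qquad \nu\in[\lambda(fy),\lambda(f^3y)].$$
Here $\mu$ and $\nu$ have disjoint supports. So the open set $O=\{y:0\notin K(y)\}$ contains $P$.

Choose $\rho:\mathbb R^n\to[0,1]$ equal to $1$ on $P$ and to $0$ off $O$. Put
$$g=(1-\rho)h_0+\tfrac{\rho}{4}(h_0+h_1+h_2+h_3),\qquad g'=-g\circ f.$$
Both $g(y)$ and $g'(y)$ lie in $K(y)$, and $g=g'$ on $P$. The segment $[g(y),h_0(y)]$ misses $0$ for every $y$. Applying this at $fy$ shows that $[h_1(y),g'(y)]$ misses $0$ as well.

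Let $H_t(y)$, $0\le t\le1$, traverse the broken line through $g(y),h_0(y),h_1(y),g'(y)$, spending time $1/3$ on each segment. Then $H_t(y)\in K(y)\setminus\{0\}$. Consider the homotopy
$$(1-\rho)H_t+\rho\bigl((1-t)g+tg'\bigr)$$
from $g$ to $g'$. It is stationary on $P$. It avoids $0$, because it lies in $K(y)$ for $y\in O$ and equals $H_t(y)$ for $y\notin O$. Normalizing to the unit sphere of $W$ completes Step 1.

*Step 2. No such $g$ exists.*

Let $c_0$ be a point of $C$. Choose singular $i$-chains $c_i$, $1\le i\le n$, with
$$\partial c_i=(1+(-1)^if_\#)c_{i-1},$$
such that $c_0,\dots,c_{n-2}$ lie in $C$ and $c_{n-1}$ lies in $P$. This is possible by induction. The right side is a reduced cycle, since $f^2$ is the identity on $C$. It bounds in $C$ if $i\le n-2$, in $P$ if $i=n-1$, and in $\mathbb R^n$ if $i=n$.

Let $a$ be the antipodal map of $S^n$, and put
$$T=(-1)^{n+1}f_\#,\qquad A=(-1)^{n+1}a_\#,\qquad d_i=g_\#c_i.$$
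Since $gf=ag$ on $P$, we have $\partial d_i=(1+(-1)^ia_\#)d_{i-1}$ for $1\le i\le n$. In particular $\partial d_n=(1-A)d_{n-1}$, so $z=(1+A)d_n$ is a cycle.

If $b$ is an $n$-chain whose boundary lies in $P$, then $g_\#Tb-Ag_\#b$ is a boundary. Indeed, let $Q$ be the prism operator of the homotopy from $ag$ to $gf$ relative to $P$, and let $Q_0$ be that of the constant homotopy at $ag$. They agree on $\partial b$, so $(gf)_\#b-(ag)_\#b=\partial(Q-Q_0)b$.

Each $T^jc_n$ has its boundary in $P$. Hence, modulo boundaries,
$$g_\#(1+T+T^2+T^3)c_n\equiv(1+A+A^2+A^3)d_n=2z.$$
The chain $(1+T+T^2+T^3)c_n$ has boundary $(1-T^4)c_{n-1}=0$, so it bounds in $\mathbb R^n$. Thus $2[z]=0$ in $H_n(S^n)=\mathbb Z$. It follows that $z=\partial d_{n+1}$ for some chain $d_{n+1}$.

Now reduce modulo $2$. We have
$$\partial d_i=(1+a_\#)d_{i-1}\qquad(1\le i\le n+1).$$
Let $\pi:S^n\to\mathbb{RP}^n$ be the covering map. Each $\pi_\#d_i$ is a mod $2$ cycle. Consider the exact transfer sequence [H, §2.B]
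$$0\to C_*(\mathbb{RP}^n;\mathbb F_2)\to C_*(S^n;\mathbb F_2)\xrightarrow{\pi_\#}C_*(\mathbb{RP}^n;\mathbb F_2)\to0,$$
whose first map sends a simplex to the sum of its two lifts. Its connecting homomorphism sends $[\pi_\#d_i]$ to $[\pi_\#d_{i-1}]$. Since $H_{n+1}(\mathbb{RP}^n;\mathbb F_2)=0$, all these classes vanish. But $[\pi_\#d_0]$ is the class of a point, a contradiction. ∎

**Proposition 6.** *For each $n\ge3$ there is an obstruction triple $(P,C,\tau)$ in $\mathbb R^n$ whose displacement map*
$$v:P\to\mathbb R^n\setminus\{0\},\qquad v(p)=\tau(p)-p,$$
*is null-homotopic.*

*Proof.* First let $n=3$, and write $\mathbb R^3=\mathbb C\times\mathbb R$. The set $P$ will consist of four surfaces spanning the circle $C=S^1\times\{0\}$, permuted cyclically by $\tau$. Four discs would give an essential displacement map. We cancel its degree by adding handles, two of which are linked.

Indices $j\in\{0,1,2,3\}$ are added modulo $4$. Let $E$ be the complement in $\mathbb R^3$ of the ray $\{0\}\times(-\infty,0]$. It is contractible, so $H_2(\mathbb R^3\setminus\{0\},E)=\mathbb Z$. A map from a compact connected oriented surface into $\mathbb R^3\setminus\{0\}$ that sends the boundary into $E$ therefore has an integer degree.

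*Discs.* On the closed unit disc $D$ put
$$\phi_j(z)=\bigl((-1)^jz,\ j(1-|z|)\bigr),\qquad j=0,1,2,3.$$
The discs $D_j=\phi_j(D)$ meet only in $C$. For $j=0,1,2$, the map $\phi_{j+1}-\phi_j$ takes values in $E$ and has degree $0$. The remaining difference is
$$(\phi_0-\phi_3)(z)=(2z,-3(1-|z|)).$$
It normalizes to a homeomorphism onto the lower hemisphere, so it has degree $\varepsilon=\pm1$.

*Tori.* Choose three disjoint closed round balls that miss the discs: one between $D_0$ and $D_1$, one between $D_2$ and $D_3$, and one in the unbounded complementary region. Put a round circle $L_1$ inside the first ball, a round circle $L_2$ inside the second, and a Hopf link $L_0\cup L_3$ inside the third.

Let $\mathbb T=S^1\times S^1$. Let $t_j:\mathbb T\to\mathbb R^3$ parametrize the boundary of a thin tubular neighborhood of $L_j$. For $j=0,1,2$, the first coordinate runs along $L_j$ and the second runs around the meridian. For $j=3$, exchange these roles.

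For $j=0,1,2$, a plane separates the images of $t_j$ and $t_{j+1}$, so $t_{j+1}-t_j$ has degree $0$. Shrinking the meridians deforms $t_0-t_3$, within $\mathbb R^3\setminus\{0\}$, to
$$(\xi,\eta)\mapsto L_0(\xi)-L_3(\eta).$$
Up to a fixed sign, the degree of this map is the linking number of $L_0$ and $L_3$. Choose the direction of $L_0$ so that the degree is $-\varepsilon$. Then
$$\deg(\phi_{j+1}-\phi_j)+\deg(t_{j+1}-t_j)=0\qquad\text{for all }j.\tag{$*$}$$
Reversing the meridian direction of any $t_j$ changes none of these degrees.

*Connected sums.* Join $\phi_j(1/2)$ to $t_j(1,1)$ by pairwise disjoint smooth arcs $\gamma_j$ that meet the discs and tori only at their endpoints, and do so transversally. This is possible because the $j$-th torus lies in a complementary region adjacent to $D_j$.

Let $S'$ be the space obtained by joining $1/2\in D$ to $(1,1)\in\mathbb T$ by an interval. The maps $\phi_j,\gamma_j,t_j$ define embeddings $e_j':S'\to\mathbb R^3$. Each difference $e'_{j+1}-e'_j$ is nowhere zero, hence bounded away from zero.

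Form the oriented connected sum $S=D\#\mathbb T$ by removing small discs around the two attaching points and inserting a cylinder. Define an embedding $e_j:S\to\mathbb R^3$ by using $\phi_j$ and $t_j$ on the two punctured pieces and a thin tube along $\gamma_j$ on the cylinder. For this, the parametrizations of the two ends of the tube must have matching orientations. If they do not, we first reverse the meridian direction of $t_j$, which preserves $(*)$. For thin tubes, the four surfaces $e_j(S)$ meet only in $C$.

Let $r:S\to S'$ collapse the circles of the cylinder to points, stretching the punctured pieces slightly near the punctures. Then $r_*[S]=[D]+[\mathbb T]$ in $H_2(S',\partial D)$. If the removed discs and the tubes are small enough, $e_j$ is uniformly as close as we wish to $e'_jr$, and the two agree on $\partial S$. The straight-line homotopy from $e_{j+1}-e_j$ to $(e'_{j+1}-e'_j)r$ then avoids zero. By $(*)$,
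$$\deg(e_{j+1}-e_j)=0\qquad\text{for all }j.\tag{$**$}$$

*The triple.* Put $P=\bigcup_je_j(S)$ and $\tau(e_j(s))=e_{j+1}(s)$. On $C$, all four formulas give the antipodal map. So $\tau$ is well defined, continuous and fixed-point free, with $\tau^4=\mathrm{id}$. The circle $C$ bounds the oriented surface $e_0(S)$. Hence $(P,C,\tau)$ is an obstruction triple.

The group $H^2(P,C)\cong\mathbb Z^4$ is detected by evaluation on the four surfaces. By $(**)$, the map
$$v^*:H^2(\mathbb R^3\setminus\{0\},E)\to H^2(P,C)$$
is zero. Since $E$ is contractible, $v^*:H^2(\mathbb R^3\setminus\{0\})\to H^2(P)$ is zero too. By Hopf's classification theorem, a map from a $2$-dimensional CW complex to $S^2$ that is zero on integral $H^2$ is null-homotopic. So $v$ is null-homotopic.

*Higher dimensions.* Given a suitable triple in $\mathbb R^n$, form the suspension
$$P'=\{((1-|t|)p,\,t):p\in P,\ |t|\le1\}\subset\mathbb R^{n+1}.$$
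Define $C'$ in the same way, and put
$$\tau'((1-|t|)p,\,t)=((1-|t|)\tau(p),\,-t).$$
By naturality of the suspension isomorphism, $(P',C',\tau')$ is an obstruction triple. Its displacement map is $((1-|t|)v(p),-2t)$. A null-homotopy of $v$ deforms this map, within $\mathbb R^{n+1}\setminus\{0\}$, to one that depends only on $t\in[-1,1]$. So it is null-homotopic. ∎

**Proof of Theorem D.** Take the triple from Proposition 6. Since $v$ is null-homotopic, Borsuk's homotopy extension theorem extends it to a map $\bar v:\mathbb R^n\to\mathbb R^n\setminus\{0\}$. The map $f(y)=y+\bar v(y)$ is fixed-point free and extends $\tau$. By Proposition 5, it cannot be colored with $n+2$ colors. ∎

## References

[AFV1] J. M. Aarts, R. J. Fokkink, H. Vermeer, *Variations on a theorem of Lusternik and Schnirelmann*, Topology 35 (1996), 1051–1056.

[AFV2] J. M. Aarts, R. J. Fokkink, J. Vermeer, *Coloring maps of period three*, Pacific J. Math. 202 (2002), no. 2.

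[B] R. Z. Buzyakova, *On multivalued fixed-point free maps on $\mathbb R^n$*, Proc. Amer. Math. Soc. 140 (2012), 2929–2936; arXiv:1206.2820.

[BC1] R. Z. Buzyakova, A. Chigogidze, *Fixed-point free maps of Euclidean spaces*, Fund. Math. 212 (2011), 1–16. Numbering follows arXiv:1011.4990.

[BC2] R. Z. Buzyakova, A. Chigogidze, *Periodic and fixed points of multivalued maps on Euclidean spaces*, arXiv:1202.1544.

[vD] E. K. van Douwen, *$\beta X$ and fixed-point free maps*, Topology Appl. 51 (1993), 191–195.

[E] R. Engelking, *General Topology*, revised edition, Heldermann, 1989.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[HV] M. A. van Hartskamp, J. Vermeer, *On colorings of maps*, Topology Appl. 73 (1996), 181–190.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KS] A. Krawczyk, J. Steprāns, *Continuous colorings of closed graphs*, Topology Appl. 51 (1993), 13–26.

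[L] N. Linial, *Locality in distributed graph algorithms*, SIAM J. Comput. 21 (1992), 193–201.

[vM] J. van Mill, *Easier proofs of coloring theorems*, Topology Appl. 97 (1999), 155–163.

[MF] A. W. Miller, D. H. Fremlin, *On some properties of Hurewicz, Menger, and Rothberger*, Fund. Math. 129 (1988), 17–33.

[TV] S. Todorčević, Z. Vidnyánszky, *A complexity problem for Borel graphs*, Invent. Math. 226 (2021); arXiv:1710.05079.

[W] J. W. Walker, *A homology version of the Borsuk–Ulam theorem*, Amer. Math. Monthly 90 (1983), 466–468.
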